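\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\e{\varepsilon}
\def\p{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\Qi}{Q_\infty}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\title{Critical exponent and sharp lifespan for the wave equation with a scale invariant damping and a cubic convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

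\begin{document}
\maketitle

\begin{abstract}
We consider $\p_t^2v-\Delta v+\frac{\mu}{1+t}\p_tv=(|x|^{-\ga}*v^2)v$ in three space dimensions, with compactly supported data of size $\e$, for all $\mu\ge0$ and $\ga<3$.

Our first aim is to find the critical exponent. Small solutions are global if and only if $\ga+\mu\ge2$ and $\ga>-1$. This includes the critical case $(\mu,\ga)=(2,0)$ left open by Ikeda, Tanaka and Wakasa.

Our second aim is to determine the lifespan. For $\mu<3$ and $a=2-\mu-\ga>0$ we prove $T(\e)\sim C(\e^{-1}\log\e^{-1})^{2/a}$, where $C$ is given by a geodesic problem for a Lorentzian metric built from the radiation field of the data. Neither a sign nor a symmetry is assumed, only the non-vanishing of a moment, which is also necessary for the formula. For $\mu\ge3$ we obtain matching upper and lower bounds for non-negative data.
\end{abstract}

\tableofcontents

\section{Setting of the problem and known results}

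This paper is concerned with the Cauchy problem
\begin{equation}\label{IVP}
\begin{cases}
\p_t^2v-\Delta v+\dfrac{\mu}{1+t}\p_tv=(V_\ga*v^2)v,&(x,t)\in\R^3\times[0,T),\\
v(x,0)=\e v_0(x),\quad \p_tv(x,0)=\e v_1(x),&x\in\R^3,
\end{cases}
\end{equation}
where $\mu\ge0$, $V_\ga(x)=|x|^{-\ga}$ with $\ga<3$, and $\e>0$ is small. Throughout, $(v_0,v_1)\in C^2(\R^3)\times C^1(\R^3)$ is real, not identically zero, and supported in $|x|\le R$, where $R\ge1$. We write $T(\e)$ for the lifespan.

We first recall the case $\mu=0$, whose study goes back to Menzala and Strauss \cite{MS}. Hidano \cite{Hi} proved scattering for $2<\ga<\frac52$, and blow-up for some positive compactly supported data when $0<\ga<2$. Global existence is due to Tsutaya \cite{Ts} for $2<\ga<3$ and to Kubo \cite{Ku} for $\ga=2$. Tanaka and Wakasa \cite{TW} treated data with critical spatial decay for $2\le\ga<3$.

For $\mu>0$, the results known to us concern $\mu=2$ and are due to Ikeda, Tanaka and Wakasa. They studied slowly decaying data in \cite{ITW0} and compactly supported data in \cite{ITW}. In the latter paper, which is our starting point, they proved global existence for $0<\ga<3$. For $\ga=0$ they obtained $T(\e)\ge\exp(A\e^{-2})$ and predicted global existence. For $-\frac12<\ga<0$ and every $\delta>0$ they showed
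\begin{equation}\label{old}
A\e^{2/\ga}\le T(\e)\le B_\delta\,\e^{2/\ga-\delta},
\end{equation}
the upper bound being for $v_0=0$ and radial $v_1\ge0$.

We treat all $\mu\ge0$ and $\ga<3$. The critical exponent turns out to be
\[
\ga_c(\mu)=2-\min(\mu,3),
\]
and it belongs to the range of global existence exactly when $\mu<3$. Moreover, neither bound in \eqref{old} is sharp, and we replace them by an asymptotic formula with a logarithmic factor.

The logarithm arises as follows. For $\mu<3$, almost all of the $L^2$ mass stays near the light cone and creates a self-similar potential inside it. This potential amplifies the low frequencies like $\exp(\Lambda\e t^{a/2})$, where $a=2-\mu-\ga$. Their share of the mass is at first a negative power of $t$, and blow-up occurs soon after they catch up. Exponential growth of the spatial integral of the solution was already used in \cite[Section 4]{ITW}, and logarithmic escape times are familiar in nonlinear instability \cite{GS}. Expressing a lifespan through the radiation field goes back to the work of John and H\"ormander on quasilinear equations; see \cite[Chapter VI]{Ho2}.

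The main difficulty is to show that the largest possible growth rate is attained. The data may change sign, and for $0<\mu<2$ so does the fundamental solution. We therefore make the coupling constant complex and apply Holmgren's theorem in one more dimension.

\section{Main results}

Put $u(x,t)=t^{\mu/2}v(x,t-1)$ for $t\ge1$, and
\[
\beta=\frac{1+|\mu-1|}2,\qquad m=\beta(\beta-1),\qquad q=t-|x|+R .
\]
With $\Box=\p_t^2-\Delta$, problem \eqref{IVP} becomes
\begin{equation}\label{eq}
\cL u:=\Box u-mt^{-2}u=Qu,\qquad Q=t^{-\mu}V_\ga*u^2,
\end{equation}
with data $\e(v_0,v_1+\frac\mu2v_0)$ at $t=1$. Let $u^0$ solve $\cL u^0=0$ with data $(v_0,v_1+\frac\mu2v_0)$, and let $\cS F$ solve $\cL\cS F=F$ with zero data at $t=1$.

\begin{definition}[Solution, Lifespan]
A solution on $[1,1+T)$ is a continuous function $u$, supported in $\{q\ge1\}$, such that $u=\e u^0+\cS(Qu)$. The lifespan $T(\e)$ is the supremum of such $T$.
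\end{definition}

Since $V_\ga$ is locally integrable, iteration in the supremum norm gives a unique local solution, which continues as long as it is bounded. By the energy inequality it lies in $C_tH^1\cap C^1_tL^2$.

\subsection{Existence result}

\begin{thm}[Global existence]\label{T1}
Let $\mu\ge0$, $-1<\ga<3$, $\ga+\mu\ge2$ and $b>\max(\beta,1)-2$. Then for small $\e$ we have $T(\e)=\infty$ and $|u|\le C\e t^{-1}q^b$.
\end{thm}

\subsection{Blow-up results}

Let $0\le\mu<3$ and $a:=2-\mu-\ga>0$. Define
\[
\cR(\sigma,\omega)=\lim_{r\to\infty}ru^0(r\omega,r+\sigma),\qquad M(\omega)=\int_\R\cR(\sigma,\omega)^2d\sigma\qquad(\omega\in S^2).
\]
By Lemma \ref{rad} the limit exists, and $M$ is bounded with $\int M>0$. The potential
\[
\Qi(x,t)=t^{-\mu}\int_{S^2}|x-t\omega|^{-\ga}M(\omega)\,d\omega
\]
is positive, continuous and homogeneous of degree $a-2$. The \emph{length} of a curve $X(t)$ with $|X'|\le1$ is $\int\{\Qi(X,t)(1-|X'|^2)\}^{1/2}dt$. We set
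\begin{equation}\label{Lambda}
\Lambda=\sup_{X(0)=0,\ |X'|\le1}\int_0^1\sqrt{\Qi(X(t),t)\,(1-|X'(t)|^2)}\,dt\in(0,\infty).
\end{equation}
Finally, let
\[
(J_0,J_1)=\begin{cases}
\big(|\mu-1|^{-1}\int(v_1+(\mu-1)_+v_0)\,dx,\ 0\big),&\mu\ne1,\\
\big(\int v_0\,dx,\ \int v_1\,dx\big),&\mu=1.
\end{cases}
\]

\begin{thm}[Exact asymptotics of the lifespan]\label{T2}
Let $0\le\mu<3$ and $\ga<2-\mu$. If $(J_0,J_1)\neq(0,0)$, then
\begin{equation}\label{limit}
\lim_{\e\to0}\frac{\e\,T(\e)^{a/2}}{\log(1/\e)}=\frac{2-|\mu-1|}{a\Lambda}.
\end{equation}
If $(J_0,J_1)=(0,0)$, the lower limit is strictly larger than the right-hand side.
\end{thm}

\begin{cor}[The case $\mu=2$]
Let $\mu=2$. If $0\le\ga<3$, small solutions are global. If $\ga<0$ and $\int(v_0+v_1)\,dx\ne0$, then
\[
T(\e)=(1+o(1))\left(\frac{\log(1/\e)}{|\ga|\Lambda\,\e}\right)^{2/|\ga|}\qquad(\e\to0).
\]
\end{cor}

\begin{rem}
For radial data and $0\le\ga\le1$, the function $\Qi(\cdot,t)$ is radial and superharmonic. Hence $X=0$ is optimal and $\Lambda=\frac2a(\int M)^{1/2}$. For example, in the Coulomb case $(\mu,\ga)=(0,1)$, radial data with $\int v_1\ne0$ have
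\[
T(\e)\sim\frac{\log^2(1/\e)}{2\e^2\big(\|v_0\|_2^2+\|(-\Delta)^{-1/2}v_1\|_2^2\big)} .
\]
\end{rem}

The next theorem covers the remaining parameters.

\begin{thm}[Lifespan for strong damping]\label{T3}
Let $\mu\ge3$, $\ga\le-1$, $v_0=0$ and $v_1\ge0$. As $\e\to0$,
\[
\begin{array}{c|c|c}
&\ga=-1&\ga<-1\\ \hline
\rule{0pt}{16pt}\mu>3&\log T(\e)\asymp\e^{-2}&T(\e)\asymp\e^{-2/(|\ga|-1)}\\[4pt]
\mu=3&\log T(\e)\asymp\e^{-1}&T(\e)\asymp\Big(\dfrac{\log\log(1/\e)}{\e\sqrt{\log(1/\e)}}\Big)^{2/(|\ga|-1)}
\end{array}
\]
\end{thm}

\begin{rem}
We prove no upper bound for the data with $(J_0,J_1)=(0,0)$ in Theorem \ref{T2}, nor for sign-changing data in the range of Theorem \ref{T3}.
\end{rem}

Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5} respectively. The letters $c,C$ denote positive constants independent of $\e$, which may change from line to line. We write $\lesssim$ and $\asymp$ for bounds with such constants, and put $\ell(t)=1+|\log t|$.

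\section{Proof of the existence result}\label{S3}

\subsection{The linear equation}

Let $E$ be the retarded inverse of $\Box$, which is convolution with a positive measure on the light cone. If $|F(x,t)|\le\psi(|x|,t)$ and $r=|x|$, the formula for spherical means gives
\begin{equation}\label{john}
|EF(x,t)|\le\frac1{2r}\int^t\!ds\int_{|r-t+s|}^{r+t-s}\rho\,\psi(\rho,s)\,d\rho .
\end{equation}
For $0<s\le t$, let $S(t,s)g$ be the value at time $t$ of the solution of $\cL u=0$ with data $(0,g)$ at time $s$. Thus $\cS F(t)=\int_1^tS(t,s)F(s)ds$. The operator $S(t,s)$ is convolution with
\begin{equation}\label{kernel}
\frac{\delta(|x|-t+s)}{4\pi(t-s)}+\frac{\mathsf P'(\zeta)}{4\pi ts}1_{|x|<t-s},\qquad\zeta=\frac{t^2+s^2-|x|^2}{2ts},
\end{equation}
where $\mathsf P$ is the Legendre function of degree $\beta-1$ (compare \cite{Pa}). Indeed, by Legendre's equation the kernel in one dimension is $\frac12\mathsf P(\zeta)1_{r<t-s}$, and \eqref{kernel} results on applying $-(2\pi r)^{-1}\p_r$. For $\zeta\ge1$ we have the classical bounds
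\begin{equation}\label{leg}
|\mathsf P^{(j)}(\zeta)|\lesssim\zeta^{\beta-1-j}\ell(\zeta)\quad(j=1,2),\qquad \mathsf P'(\zeta)\asymp\zeta^{\beta-2}\quad\text{if }\beta>1 .
\end{equation}
Solving an ordinary differential equation, we also get
\begin{equation}\label{mass}
S(t,s)1=\frac{t^\beta s^{1-\beta}-t^{1-\beta}s^\beta}{2\beta-1},
\end{equation}
understood as a limit if $\beta=\frac12$.

Let $\phi\in C^1$ solve $\Box\phi=0$ with the data of $u^0$. Let $\chi(t)$ be smooth, equal to $1$ near $t=1$ and to $0$ for $t\ge2$. Then
\begin{equation}\label{u0}
u^0=\chi\phi+\cS F_0,\qquad F_0=-\cL(\chi\phi),
\end{equation}
and $F_0$ is bounded and supported in $\{q\ge1,\ t\le2\}$.

\subsection{Weighted estimates}

We use weights of the kind introduced by John \cite{Jo}, namely $Z_b=t^{-1}q^b1_{q\ge1}$.

\begin{lem}[Duhamel term]\label{duh}
\begin{enumerate}
\item Let $0\le\ka<1$, $b>\beta-2$ and $b-\ka>-1$. If $|F|\le t^{-2}(t/q)^\ka Z_b$, then $|\cS F|\lesssim Z_b$.
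\item Let $\beta>1$ and $b=\beta-2$. If $|F|\le t^{-2}\vartheta(t)Z_b$, then
\[
|\cS F|\lesssim\Big(\sup\vartheta+\int_1^\infty\vartheta(s)\frac{ds}s\Big)Z_b .
\]
\end{enumerate}
In both cases $|u^0|\lesssim Z_b$.
\end{lem}

\begin{proof}
In \eqref{john} use the variables $p'=s+\rho+R\asymp s$ and $q'=s-\rho+R$. The first term of \eqref{kernel} then contributes at most
\[
\frac Cr\int_q^{q+2r}p'^{\,\ka-2}dp'\int_1^qq'^{\,b-\ka}dq'\lesssim\frac{q^b}{q+2r}\lesssim Z_b .
\]
For the second term, let $(y,s)\in\operatorname{supp}F$. Then
\[
q-4Rs\le t-s-|x-y|\le q .
\]
Hence $(y,s)$ lies in the backward cone of $(x,t)$ if $s\le q/(8R)$. Whenever it lies in that cone, we have $\zeta\asymp1+q/s$ and $s-|y|+R\le q$. So this term contributes at most
\[
\frac Ct\int_1^\infty\Big(1+\frac qs\Big)^{\beta-2}\ell\Big(1+\frac qs\Big)s^{\ka-2}\min(q,s)^{b-\ka+1}ds\lesssim Z_b .
\]
In case 2 we take $\ka=0$. The logarithm is absent, and the range $s<q$ gives $Z_b\int\vartheta\,ds/s$. The bound for $u^0$ follows from \eqref{u0}.
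\end{proof}

\begin{lem}[Convolution term]\label{conv}
Let $b<-\frac12$. If $\ga<2$, then $V_\ga*Z_b^2\lesssim t^{-\ga}$ for $|x|\le2Rt$. If $2\le\ga<3$, then $V_\ga*Z_b^2\lesssim t^{-2}\ell(t/q)$ for $q\ge1$.
\end{lem}

\begin{proof}
A sphere meets a ball of radius $\rho$ in area $O(\rho^2)$, and $\int_1^\infty q^{2b}dq<\infty$. Thus the integral of $Z_b^2$ over $|y-x|\le\rho$ is $O(t^{-2}\rho^2)$. If $\rho\le q/2$, it is also $O(t^{-2}\rho^3/q)$. Multiply by $\rho^{-\ga}$ and sum over dyadic $\rho\lesssim t$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

We may take $b=\max(\beta,1)-2+\eta$ with $\eta>0$ small. Put $\ka=\eta/2$. We claim that
\[
t^{-\mu}V_\ga*Z_b^2\lesssim t^{-2}(t/q)^\ka\qquad(q\ge1).
\]
If $\mu<3$, then $b<-\frac12$, and this follows from Lemma \ref{conv} and $\mu+\ga\ge2$. If $\mu\ge3$, then $Z_b\lesssim t^{b+1/2+\eta}Z_{-1/2-\eta}$. The left-hand side is therefore $O(t^{-3+4\eta-\min(\ga,2)}\ell(t))$, which is $O(t^{-2})$ because $\ga>-1$.

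By Lemma \ref{duh}, the trilinear map $\cS(t^{-\mu}(V_\ga*(u_1u_2))u_3)$ is bounded for the norm $\sup|u|/Z_b$, and $u^0$ has finite norm. So $u\mapsto\e u^0+\cS(Qu)$ is a contraction on a ball of radius $C\e$. \qed

\section{Proof of the lifespan formula}\label{S4}

In this section $\mu<3$ and $a>0$, so that $\frac12\le\beta<\frac32$ and $\ga<2$. Since $1-\beta\le\mu<2-\ga$, we can fix $\alpha$, $b$ and $\ka\in(0,a)$ with
\[
(1-\beta)_+<\alpha<\min(1,2-\ga),\qquad\max(\beta,1)-2<b<b+\ka<-\tfrac12 .
\]

\subsection{Asymptotics of the linear solution}

Let $\|\psi\|_{(t)}=\sup|\psi|+t^\alpha[\psi]_\alpha$, where $[\,\cdot\,]_\alpha$ is the H\"older seminorm in $x$, and let $\|\cdot\|_{*,t}$ be the dual norm. We write $\|\cdot\|_*=\|\cdot\|_{*,1}$. Let $Y$ be the closure of the finite measures in this norm. Mollifying $\psi$ shows that an element of $Y$ is determined by its action on test functions, so $Y$ is a space of distributions.

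We have $\|Pf\|_{*,t}\le\|P\|_{(t)}\|f\|_{*,t}$. Potentials $P$ will only multiply distributions supported in $|x|\le Rt$. We therefore take their norms over $|x|\le2Rt$ and cut them off when convenient.

By the mean value theorem when $|x-x'|\le\frac12\max(|x|,|x'|)$, and trivially otherwise,
\begin{equation}\label{holder}
|V_\ga(x)-V_\ga(x')|\lesssim|x-x'|^\alpha\big(V_{\ga+\alpha}(x)+V_{\ga+\alpha}(x')\big).
\end{equation}
As $\ga+\alpha<2$, it follows from Lemma \ref{conv} that
\begin{equation}\label{holder2}
\|V_\ga*f\|_{(t)}\lesssim t^{-\ga}\qquad\text{if }|f|\le Z_{b+\ka}^2 .
\end{equation}

\begin{lem}[Radiation field]\label{rad}
The limit $\cR$ exists, $M$ is bounded, $\int M>0$, and
\[
\|t^{-\mu}V_\ga*(u^0)^2-\Qi\|_{(t)}\lesssim t^{a-2-c}\qquad(t\ge1).
\]
\end{lem}

\begin{proof}
By \eqref{kernel} and \eqref{u0}, $u^0$ is the sum of $\phi$, of $E(mt^{-2}\chi\phi)$, and of the integral of $F_0$ against the second term of \eqref{kernel}. Let $x=r\omega$ and $q\le t^{1/4}$. In Kirchhoff's formula for the first two terms, compactly supported Lipschitz functions are integrated over spheres lying within $O(1/t)$ of planes. In the third term,
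\[
\zeta=\frac{t-r+\omega\cdot y}{s}+O(q^2/t)
\]
for $(y,s)\in\operatorname{supp}F_0$, and $\mathsf P'$, $\mathsf P''$ are bounded. Hence $\cR$ exists and
\[
|ru^0-\cR(t-r,\omega)|\lesssim q^2/t .
\]
Lemma \ref{duh} gives $|\cR|\lesssim q^b$, so $M$ is bounded.

The region $q>t^{1/4}$ contributes $O(t^{-\ga-c})$ to $V_\ga*(u^0)^2$, because $Z_b\le t^{-\ka/4}Z_{b+\ka}$ there. In the remaining shell we use polar coordinates, replace $ru^0$ by $\cR$, and replace $V_\ga(x-r\omega)$ by $V_\ga(x-t\omega)$ using \eqref{holder}. The errors are again $O(t^{-\ga-c})$. This proves the estimate in the supremum norm. Both potentials are $O(t^{a-2})$ in $\|\cdot\|_{(t)}$ with a slightly larger $\alpha$, so interpolation gives the stated estimate.

The same argument with $\ga=0$ gives $\|u^0(t)\|_2^2\to\int M$. For almost every $\xi$, $\hat u^0(\xi,\cdot)$ is a non-zero solution of
\begin{equation}\label{ode}
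y''+(|\xi|^2-mt^{-2})y=0 .
\end{equation}
It is asymptotic to a non-zero solution of $y''+|\xi|^2y=0$, so the time average of $|\hat u^0|^2$ has a positive limit. Fatou's lemma gives $\int M>0$.
\end{proof}

\begin{lem}[Propagator in the weak norm]\label{weak}
For $0<s\le t$,
\[
\|S(t,s)f\|_{*,t}\lesssim(t-s)(t/s)^{\beta-1}\ell(t/s)\|f\|_{*,s}.
\]
\end{lem}

\begin{proof}
We estimate $\|S(t,s)\psi\|_{(s)}$ for $\|\psi\|_{(t)}\le1$. Put $\rho=t-s$. The total variation of \eqref{kernel} is at most $\rho(1+\int_1^{t/s}|\mathsf P'|)$. This suffices if $\beta\ge1$ or $t\le2s$.

Otherwise it gives $s^\alpha[S\psi]_\alpha\lesssim\rho(s/t)^\alpha$, which is acceptable since $\alpha>1-\beta$. Let $\bar\psi(r)$ be the mean of $\psi$ over the sphere of radius $r$ about $x$. Then
\[
S\psi(x)=\bar\psi(\rho)\,S(t,s)1+\int_0^\rho\frac{r^2}{ts}\mathsf P'(\zeta)\big(\bar\psi(r)-\bar\psi(\rho)\big)dr .
\]
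The first term is controlled by \eqref{mass}. Since $\rho-r\le4s\zeta$, the second is at most $C\rho\int_1^{t/s}\zeta^{\beta-2}\ell(\zeta)(s\zeta/t)^\alpha d\zeta$, and this has the required size.
\end{proof}

Taking spherical means about the origin, define $\Psi_\beta(t)\in Y$ by
\[
\langle\Psi_\beta(t),\psi\rangle=t^\beta\Big\{\bar\psi(t)+\frac{2\,\Gamma(\beta+\frac12)}{\Gamma(\frac32)\Gamma(\beta-1)}\int_0^1(1-r^2)^{\beta-2}\big(\bar\psi(tr)-\bar\psi(t)\big)r^2dr\Big\}.
\]
It is supported in $|x|\le t$, homogeneous of degree $\beta-3$ in $(x,t)$, and analytic in $\beta>1-\alpha$. Its Fourier transform is
\[
y_\beta=t^\beta j_{\beta-1/2}(t|\xi|),\qquad j_\nu(s)=\Gamma(\nu+1)(2/s)^\nu\mathsf J_\nu(s),
\]
where $\mathsf J_\nu$ is the Bessel function. This is classical for $\beta>1$ and extends by analyticity. We put
\[
U^0=J_0\Psi_\beta+J_1\p_\beta\Psi_\beta .
\]

\begin{lem}[Low frequency profile]\label{low}
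For $t\ge1$ we have $\|u^0-U^0\|_{*,t}\lesssim t^{\beta-c}$.
\end{lem}

\begin{proof}
A fundamental system of \eqref{ode} is $\{y_\beta,y_{1-\beta}\}$ if $\beta>\frac12$, and $\{y_\beta,\p_\beta y_\beta\}$ if $\beta=\frac12$. Its Wronskian does not depend on $\xi$. So the coefficients of $\hat u^0$ in this system are smooth in $\xi$, with polynomially bounded gradients. Their values at $\xi=0$ are read off from
\[
\hat u^0(0,t)=t^{\mu/2}\Big(\int v_0\,dx+\int v_1\,dx\int_1^ts^{-\mu}ds\Big).
\]
This gives $|(\hat u^0-\hat U^0)(\xi/t,t)|\lesssim t^{\beta-c}(1+|\xi|)^C$.

By \eqref{u0} and Lemma \ref{weak}, $u^0-U^0$ is also $O(t^\beta\ell(t))$ in the weak norm defined with a slightly smaller exponent $\alpha'$. Mollifying the test function at scale $ht$, we obtain
\[
t^{-\beta}\|u^0-U^0\|_{*,t}\lesssim\ell(t)h^{\alpha-\alpha'}+t^{-c}h^{-C}.
\]
Take for $h$ a small negative power of $t$.
\end{proof}

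\subsection{Upper estimate of the amplification}

Let $\la\to\infty$, let $\tau=c_0\la^{-2/a}$ with $c_0>0$ fixed, and let $0\le\varrho\le e^{-c\la}$. Put
\[
\Omega=\{(x,t):|x|\le t+\varrho,\ \tau\le t\le2\}.
\]
The operator $E$ now starts at time $\tau$. On $[\tau,2]$ the norms $\|\cdot\|_{*,t}$ and $\|\cdot\|_*$ agree up to a factor $\la^C$.

Let $d(x,t)$ be the supremum of the lengths of curves in $\Omega$ ending at $(x,t)$. Along any curve with $|X'|\le1$, the function $d$ increases by at least the length of the curve. There is a constant $\ka_0>0$ such that, for large $\la$,
\begin{equation}\label{d}
d\le\Lambda t^{a/2}+o(1)\ \text{ in }\Omega,\qquad d\le\Lambda/2\ \text{ in }\Omega_0:=\Omega\cap\{t-|x|\le\ka_0\}.
\end{equation}
For the first bound, translate the curve by at most $\varrho$ into $|x|\le t$, join it to the origin, and use homogeneity. For the second, the part $t\le\eta$ of the curve has length $O(\eta^{a/2})$. The rest has length at most $C_\eta(\ka_0+\varrho)^{1/2}$ by the Schwarz inequality, because $\int(1-|X'|)\,dt\le\ka_0+\varrho$.

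The following estimate is a Lorentzian analogue of Agmon's weighted estimates. It holds equally on any shorter interval $[\tau,t']$.

\begin{prop}[Amplification]\label{amp}
Let $P$ be continuous, with $\|P\|_{(t)}\le\la^C$ and
\[
|P|\le(1+o(1))\la^2\Qi+|m|t^{-2}\quad\text{in }\Omega .
\]
Let $f$ be supported in $\Omega$, and let $w=\sum_{k\ge0}(EP)^kEf$ be the solution of $(\Box-P)w=f$ with zero data at $t=\tau$.
\begin{enumerate}
\item If $|f|\le e^{\la d}$, then $|w|\le e^{\la(d+o(1))}$.
\item If $f$ takes values in $Y$ and $\|f(t)\|_*\le1$, put $w^\flat=\sum_{k\le4}(EP)^kEf$ and $w^\sharp=w-w^\flat$. Then
\[
\|w^\flat\|_*\le\la^C,\qquad|(\Box-P)w^\sharp|\le\la^C,\qquad|w^\sharp|\le e^{\la(d+o(1))}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
1. Fix a small $\eta>0$ and put $\la'=(1+2\eta)\la$. Let $I_0=[\tau,\eta]$. Divide $[\eta,2]$ into intervals $I_1,\dots,I_n$, with $n$ independent of $\la$, so short that $\Qi$ varies by a factor at most $1+\eta$ on the part of $\Omega\cap\{t\in I_j\}$ in the backward cone of any of its points. Put $K_jg=E(1_{I_j}|P|g)$. Since $K_iK_j=0$ for $i<j$,
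\[
\sum_k(E|P|)^k=\Big(\sum_kK_n^k\Big)\cdots\Big(\sum_kK_0^k\Big).
\]
Let $0\le g\le1_\Omega e^{\la'd}$. On $I_0$ we have $|P|\le C\la^2t^{a-2}$. By induction and the monotonicity of $d$,
\begin{equation}\label{crude}
K_0^kg\le\frac t\tau\,\frac{(C\la^2t^a)^k}{(k!)^2}\,e^{\la'd}\qquad(t\in I_0).
\end{equation}
The sum over $k$ is at most $\la^Ce^{C\la\eta^{a/2}}e^{\la'd}$.

Now let $j\ge1$. Fix a point $p\in\Omega$ with time in $I_j$, and let $\Theta^2$ be the supremum of $|P|$ on the corresponding part of its backward cone. For $k\ge2$ the kernel of $E^k$ in the forward cone is
\[
\frac{(\sigma/2)^{2k-4}}{8\pi(k-1)!\,(k-2)!},\qquad\sigma=\sqrt{t^2-|x|^2}.
\]
So the kernel of $\sum_{k\ge2}\Theta^{2k}E^k$ is at most $\Theta^4e^{\Theta\sigma}$. For $p'$ in that part of the cone, the segment from $p'$ to $p$ shows that $\Theta\sigma(p-p')\le\la'(d(p)-d(p'))$. Hence $\sum_kK_j^kg\le\la^Ce^{\la'd}$ on $I_j$.

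These bounds extend to later times with a further factor $\la^C$, because $\sum_kK_j^k=1+K_j\sum_kK_j^k$. As $|Ef|\le2e^{\la d}$, we get $|w|\le\la^{Cn}e^{C\la\eta^{a/2}}e^{\la'd}$. Since $\eta$ is arbitrary, this proves part 1.

2. The operators $E$ and $P$ are bounded by $\la^C$ on $L^\infty_tY$, which gives the first bound. The third follows from the second and part 1. Since $(\Box-P)w^\sharp=P(EP)^4Ef$, it remains by duality to show that $E^*(PE^*)^4$ maps $L^1_{x,t}$ to $L^\infty_tC^\alpha_x$ with norm at most $\la^C$.

Let $\|\psi\|_{L^1}\le1$, and put
\[
\psi_1=E^*PE^*\psi,\qquad\psi_2=PE^*P\psi_1,\qquad\psi_3=E^*PE^*\psi_2 .
\]
As $E\ge0$ and $E^2$ has a bounded kernel,
\begin{equation}\label{EPE}
\|E^*PE^*g\|_{L^\infty}\le\|P\|_{L^\infty}\|g\|_{L^1}.
\end{equation}
Thus $|\psi_1|\le\la^C$, and $\|E^*P\psi_1\|_{H^1}\le\la^C$ by the energy inequality. With $D_yg=g(\cdot+y)-g$ and $|y|\le1$, we obtain
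\[
\|\psi_2\|_{L^1}+|y|^{-\alpha}\|D_y\psi_2\|_{L^1}\le\la^C .
\]
Applying \eqref{EPE} with $P$ and with $D_yP$ gives $|\psi_3|+|y|^{-\alpha}|D_y\psi_3|\le\la^C$.
\end{proof}

\subsection{Lower estimate for the model solution}

Put $\cT f(t)=\int_0^tS(t,s)(\Qi f)(s)\,ds$. We have $\int_0^1(1-s)\ell(s)^2s^{ka-1}ds\lesssim k^{-2}$. So if $\|f\|_{*,t}\le t^\beta\ell(t)$, Lemma \ref{weak} gives
\begin{equation}\label{born}
\|\cT^kf\|_{*,t}\le C^k(k!)^{-2}\,t^{\beta+ka}\ell(t).
\end{equation}
The \emph{model solution} is
\[
U=\e\sum_{k\ge0}\e^{2k}\cT^kU^0 .
\]
It solves $\cL U=\e^2\Qi U$.

For complex $z$ let $\cU(z)=\sum_kz^{2k}\cT^k\Psi_\beta$, and let $G(z)\in Y$ be its value at $t=1$. If $\mu=1$, define $\tilde G$ in the same way from $\p_\beta\Psi_\beta$; otherwise put $\tilde G=0$. By \eqref{born}, $G$ and $\tilde G$ are even entire functions of exponential type. By homogeneity,
\begin{equation}\label{homog}
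\cU(z)=t^{\beta-3}G(zt^{a/2})(x/t),\qquad U=\e t^{\beta-3}G_\e(\e t^{a/2})(x/t),
\end{equation}
where
\[
G_\e(z)=\Big(J_0+\frac{2J_1}a\log\frac z\e\Big)G(z)+J_1\tilde G(z).
\]

\begin{lem}[Paley--Wiener bound]\label{PW}
We have $\|G(z)\|_*+\|\tilde G(z)\|_*\lesssim(1+|z|)^Ce^{\Lambda|\re z|}$.
\end{lem}

\begin{proof}
We treat $G$; the proof for $\tilde G$ is the same. Let $z=\la$ or $z=i\la$, and take $\varrho=0$. By \eqref{born}, the function $\cU^1=\Psi_\beta+z^2\cT(1_{t<\tau}\,\cU)$ satisfies $\|\cU^1\|_*\le\la^C$ on $[\tau,2]$. Proposition \ref{amp} applies to $w=\cU-\cU^1$, with $P=mt^{-2}+z^2\Qi$ and $f=z^2\Qi\,\cU^1$. Together with \eqref{d} it gives $\|G(\la)\|_*\le e^{(\Lambda+o(1))\la}$.

For $z=i\la$ consider
\[
e(t)=\int\big(|\p_tw^\sharp|^2+|\nabla w^\sharp|^2+\la^2\Qi|w^\sharp|^2\big)dx .
\]
The function $w^\sharp$ is supported in $|x|\le t$, and inside this cone $\p_t\Qi\le C\Qi/t$. Indeed, $|x-t\omega|$ increases with $t$ there, so $\p_t\Qi\le0$ if $\ga\ge0$, while $\Qi$ is $C^1$ if $\ga<0$. Also $t^{-2}\lesssim\la^2\Qi$ for $t\ge\tau$. Hence $e'\le Ce/t+\la^Ce^{1/2}$. This gives $e(1)\le\la^C$, and so $\|G(i\la)\|_*\le\la^C$.

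Let $\|\psi\|_{(1)}\le1$ and $\Lambda'>\Lambda$. By the Phragm\'en--Lindel\"of theorem, the function $\langle G(z),\psi\rangle(1+z)^{-C}e^{-\Lambda'z}$ is bounded in both quadrants of $\re z\ge0$. It is therefore bounded by its supremum on the imaginary axis. Let $\Lambda'\downarrow\Lambda$ and use evenness.
\end{proof}

We use Holmgren's theorem in the following form \cite[Theorem 8.6.5]{Ho}. If a distribution solves a linear equation with real analytic coefficients and vanishes on one side of a $C^1$ hypersurface near a non-characteristic point, then it vanishes near that point.

\begin{prop}[The maximal rate is attained]\label{type}
We have
\[
\limsup_{z\to+\infty}z^{-1}\log\|G(z)\|_*=\Lambda .
\]
\end{prop}

\begin{proof}
Let $\mathcal C=\{|x|<t\}$, where $\Qi$ is real analytic. By Lemma \ref{PW}, \eqref{homog} and the Paley--Wiener--Schwartz theorem, $\cU(z)=\int e^{z\theta}H\,d\theta$ for a distribution $H(\theta,x,t)$ on $\R\times\mathcal C$. It is even in $\theta$, supported in $|\theta|\le\Lambda t^{a/2}$, and solves
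\begin{equation}\label{H}
(\p_t^2-\Delta-\Qi\p_\theta^2-mt^{-2})H=0 .
\end{equation}
Moreover $H\ne0$. For $\beta\ne1$ this holds because $\Psi_\beta\neq0$ in $\mathcal C$. For $\beta=1$, $\Psi_1$ is a positive measure on $\p\mathcal C$, and $\cT\Psi_1=E(\Qi\Psi_1)>0$ in $\mathcal C$.

Define
\[
\theta^*(x,t)=\max\{\theta:(\theta,x,t)\in\operatorname{supp}H\}\in\{-\infty\}\cup[0,\Lambda t^{a/2}].
\]
This function is upper semicontinuous and homogeneous of degree $a/2$, and $\theta^*(y_0,1)\ge0$ for some $|y_0|<1$. If the proposition were false, the last step in the proof of Lemma \ref{PW} would work for $G$ with a smaller constant in place of $\Lambda$. We would get $\sup\theta^*(\cdot,1)<\Lambda$. It is thus enough to prove $\sup\theta^*(\cdot,1)\ge\Lambda$.

Suppose that $\varphi\in C^1$ and that $\theta^*-\varphi$ has a finite local maximum at some point. Near the corresponding point of its support, $H$ vanishes above a graph $\theta=\varphi+\text{const}$. Holmgren's theorem for \eqref{H} gives $\varphi_t^2=\Qi+|\nabla\varphi|^2$ at that point. By homogeneity, $t\varphi_t+x\cdot\nabla\varphi=\frac a2\theta^*\ge0$ there, and since $|x|<t$ this forces $\varphi_t>0$. By the Schwarz inequality,
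\begin{equation}\label{HJ}
\varphi_t+\xi\cdot\nabla\varphi\ge\sqrt{\Qi(1-|\xi|^2)}\qquad\text{for all }|\xi|\le1 .
\end{equation}

By dominated convergence, the supremum \eqref{Lambda} may be restricted to smooth curves with $|X'|<1$ and $X(t)=ty_0$ for small $t$. Take such a curve and let $l(t)$ be its length on $[0,t]$. For small $s,\eta>0$ and large $K$ put
\[
\varphi=l(t)-\eta t+K|x-X(t)|^2+K(s-t)_+^3 .
\]
Maximize $\theta^*-\varphi$ over a fixed compact tube in $\mathcal C$ around the curve, with $s/2\le t\le1$. Since $\theta^*(X(s),s)\ge0$, the maximum is at least $-l(s)$. Hence at a maximum point $|x-X(t)|$ and $(s-t)_+$ tend to $0$ as $K\to\infty$.

If that point had $t<1$, it would be an interior point. But $\varphi_t+X'\cdot\nabla\varphi\le l'-\eta$, which contradicts \eqref{HJ} for large $K$. So $t=1$, and $\sup\theta^*(\cdot,1)\ge l(1)-\eta-l(s)$. Let $s,\eta\to0$ and take the supremum over $X$.
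\end{proof}

To obtain a limit as $\e\to0$, we need this growth at every large scale.

\begin{cor}[Growth at every scale]\label{scale}
Let $(J_0,J_1)\ne(0,0)$ and $\la=\la(\e)\to\infty$. Let $\eta>0$, and let $I\subset(0,\infty)$ be an open interval. Then for every small $\e$ there is $z\in\la I$ with $\|G_\e(z)\|_*\ge e^{\Lambda z-\eta\la}$.
\end{cor}

\begin{proof}
Put $j_\e=J_0+\frac{2J_1}a\log\frac1\e$. Then $|j_\e|\gtrsim1$ and $G_\e/j_\e\to G$ pointwise. By Lemma \ref{PW}, for a suitable $C$ the subharmonic functions
\[
s_\e(z)=\log\|G_\e(z)/j_\e\|_*-\Lambda\re z-C\log|2z|
\]
are non-positive in $\re z\ge1$. Suppose that the claim fails along a sequence $\e\to0$, and fix a non-degenerate compact interval $I'\subset I$. Then $s_\e\le-\eta\la/2$ on $1+\la I'$.

Let $\omega$ be the harmonic measure of $I'$ in $\{\re z>0\}\setminus I'$. By Hopf's lemma, $\omega(x)\ge cx$ for small $x>0$. For fixed $z>1$, the two-constants theorem gives
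\[
s_\e(z)\le-\tfrac12\eta\la\,\omega\big((z-1)/\la\big)\le-\tfrac12c\eta(z-1).
\]
Letting $\e\to0$ and then $z\to\infty$ contradicts Proposition \ref{type}.
\end{proof}

\subsection{Lower estimate of the lifespan}

Let $t_1=c_0\e^{-2/a}$ with $c_0$ small. For $t\le t_1$ we have $\e^2t^{-\mu}V_\ga*Z_b^2\lesssim c_0^at^{-2}(t/t_1)^a$. The proof of Theorem \ref{T1} therefore gives a solution on $[1,t_1]$ with $|u|\lesssim\e Z_b$. We continue $u$ and $U$ linearly past $t_1$ by setting
\[
u^1=\e u^0+\cS(1_{t<t_1}Qu),\qquad U^1=\e U^0+\e^2\cT(1_{t<t_1}U).
\]
For $t\le t_1$ we have $|Qu|\lesssim\e t_1^{-\ka}t^{-2}(t/q)^\ka Z_{b+\ka}$. Lemma \ref{duh} gives
\[
|u^1|\lesssim\e Z_b,\qquad|u^1-\e u^0|\lesssim\e t_1^{-\ka}Z_{b+\ka}.
\]
With $\bar t=\min(t,t_1)$, it follows from \eqref{holder2} and Lemma \ref{rad} that
\begin{equation}\label{early}
\|t^{-\mu}V_\ga*(u^1)^2-\e^2\Qi\|_{(t)}\lesssim\e^2t^{a-2}\,\bar t^{\,-c}.
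\end{equation}
Next,
\begin{align*}
u^1-U^1&=\e(u^0-U^0)-\e^2\cT(1_{t<1}U)\\
&\quad+\int_1^{\bar t}S(t,s)\big[(Q-\e^2\Qi)U+Q(u^1-U^1)\big]ds .
\end{align*}
Put $n(t)=\e^{-1}t^{-\beta}\|u^1-U^1\|_{*,t}$. Lemmas \ref{weak} and \ref{low}, with \eqref{born} and \eqref{early}, give for some $c\in(0,a)$
\[
n(t)\le C\ell(t/\bar t)\,\bar t^{\,-c}+C\e^2\int_1^{\bar t}\ell(t/s)s^{a-1}n(s)\,ds .
\]
For small $c_0$ the integral is absorbed in $\sup_{t\le t_1}t^cn(t)$. Hence
\begin{equation}\label{n}
n(t)\lesssim\ell(t/\bar t)\,\bar t^{\,-c}\qquad(t\ge1).
\end{equation}

Now put
\[
\la=\frac{3-2\beta}{a\Lambda}\log\frac1\e,\qquad L=(\la/\e)^{2/a},\qquad\text{so that}\quad L^{\beta-3/2}=e^{-\la(\Lambda+o(1))}.
\]
Since $3-2\beta=2-|\mu-1|$, formula \eqref{limit} says that $T(\e)/L\to1$. \emph{For the rest of this section we replace $u$ by $\e^{-1}L^{3/2}u(Lx,Lt)$, and likewise $u^1$, $U$ and $U^1$.} The equation becomes
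\[
\cL u=Qu,\qquad Q=\la^2t^{-\mu}V_\ga*u^2 .
\]
The time $t_1$ becomes $\tau$. We take $\varrho=R/L$ and now write $q=t-|x|+\varrho$. On $[\tau,2]$ the preceding estimates read
\begin{gather}
|u^1|\le e^{-c\la}q^b,\qquad\|t^{-\mu}V_\ga*(u^1)^2-\Qi\|_{(t)}\le e^{-c\la},\label{r1}\\
\|U^1\|_*\le e^{-\la(\Lambda+o(1))},\qquad\|u^1-U^1\|_*\le e^{-\la(\Lambda+c)},\label{r2}
\end{gather}
where the first bound uses $b<-\frac12$. Since $b>-1$, \eqref{john} also gives
\begin{equation}\label{r3}
E|u^1|\le e^{-c\la}.
\end{equation}

From now on $\delta>0$ is small, the constants $c,C$ are independent of $\delta$, and $\e$ is small depending on $\delta$.

\begin{prop}[The linear stage]\label{lin}
The solution exists for $t\le1-\delta$, and there $w=u-u^1$ satisfies
\begin{equation}\label{w}
|w|\le e^{-c\la}+e^{\la(d-\Lambda+o(1))}.
\end{equation}
If $(J_0,J_1)\ne(0,0)$, then $\|u(t_*)\|_*\ge e^{-C\delta\la}$ for some $t_*\in[1-2\delta,1-\delta]$. If $(J_0,J_1)=(0,0)$, the solution exists for $t\le1+c$.
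\end{prop}

\begin{proof}
We have $(\Box-P)w=Qu^1$ for $t>\tau$, where $P=mt^{-2}+Q$. Suppose $|w|\le1/\la$ up to some time. By \eqref{r1}, \eqref{holder}, Lemma \ref{conv} and the Schwarz inequality,
\begin{equation}\label{Qdiff}
\|Q-\la^2\Qi\|_{(t)}\lesssim\la^2t^{a-2}\big(e^{-c\la}+\|w(t)\|_\infty\big).
\end{equation}
So Proposition \ref{amp} applies. By \eqref{r2},
\[
\|u^1\|_*+\|w^\flat\|_*\le e^{-\la(\Lambda+o(1))},\qquad|w^\sharp|\le e^{\la(d-\Lambda+o(1))},
\]
while $|w^\flat|\le e^{-c\la}$ by \eqref{r3}. This is \eqref{w}. By \eqref{d} it improves $|w|\le1/\la$ as long as $t\le1-\delta$, and the first claim follows by continuity.

If $J_0=J_1=0$, then $U^1=0$. By \eqref{r2} we may replace $\Lambda$ by $\Lambda+c$ in \eqref{w}, and the argument runs up to a time $1+c'$.

Finally, $w-(U-U^1)$ solves the equation of Proposition \ref{amp} with potential $mt^{-2}+\la^2\Qi$ and source
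\[
\big[(Q-\la^2\Qi)(u^1+w^\flat)+\la^2\Qi(u^1-U^1)\big]+(Q-\la^2\Qi)w^\sharp .
\]
For $t\le1-\delta$, the right-hand side of \eqref{Qdiff} is at most $e^{-c\delta\la}$. Apply part 2 of Proposition \ref{amp} to the bracket and part 1 to the last term. This gives
\[
\|u(t)-U(t)\|_*\le e^{\la(\Lambda t^{a/2}-\Lambda-c\delta)}.
\]
By \eqref{homog}, $\|U(t)\|_{*,t}=L^{\beta-3/2}t^\beta\|G_\e(\la t^{a/2})\|_*$. Corollary \ref{scale} with $\eta=c\delta/2$ now provides $t_*$.
\end{proof}

This proves the lower bound in \eqref{limit} and the last assertion of Theorem \ref{T2}.

\subsection{Upper estimate of the lifespan}

Let $(J_0,J_1)\neq(0,0)$, and suppose that the solution exists for $t\le1+C_*\delta$. We derive a contradiction when $C_*$ is a large constant and $\delta$ is small in terms of $C_*$. This will complete the proof of Theorem \ref{T2}.

We use Levine's concavity method \cite{Le}. The energy of $u$ is large and positive, so we first remove the wave near the light cone. Put
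\[
w_1=E(1_{t<t_3}Qu^1),\qquad h=u^1+w_1,\qquad W=u-h,\qquad A=\|W\|_2 .
\]
Here $t_3$ is the first time at which $A=\la^N$, and $N=N(\ga)\ge30$ is fixed in Step 3. This is not circular, since the values of $W$ before $t_3$ do not depend on $t_3$.

Let $Q_W=\la^2t^{-\mu}V_\ga*W^2$, and take suprema over $|x|\le t+\varrho$. Let $t_2$ be the first time $t\ge\frac12$ at which $\|Q_W\|_\infty=\la^2$. A time which is not attained is taken to be $\infty$. By \eqref{w}, \eqref{r3} and $\|Q_W\|_\infty\gtrsim\la^2A^2$, we have $1-\delta<t_2\le t_3$.

Take a smooth $\chi_0$ with values in $[0,1]$, equal to $0$ below $\ka_0/2$ and to $1$ above $\ka_0$. For $t\ge\frac12$ put
\[
Q_0=\begin{cases}mt^{-2}+\la^2\chi_0(t-|x|)\Qi(x,t),&t<t_2,\\ mt_2^{-2}+\la^2\Qi(x,t_2),&t\ge t_2.\end{cases}
\]
Then $|Q_0|+|\p_tQ_0|\lesssim\la^2$ for $t\ne t_2$, and $Q_0$ jumps upward at $t_2$. Define $f$ by
\begin{equation}\label{W}
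\Box W=(mt^{-2}+Q)(W+w_1)+1_{t>t_3}Qu^1=(Q_0+Q_W)W+f,
\end{equation}
and set
\begin{gather*}
\cQ=\int Q_WW^2,\qquad\cK=\|W_t\|_2^2+\cQ,\qquad y=A'/A,\qquad B=\int WW_t=A^2y,\\
\cE=\frac12\Big(\|W_t\|_2^2+\|\nabla W\|_2^2-\int Q_0W^2\Big)-\frac14\cQ .
\end{gather*}
We have $A^2y^2\le\|W_t\|_2^2$. The energy $\cE$ jumps downward at $t_2$, and otherwise
\begin{align}
\cE'&=\int fW_t-\frac12\int(\p_tQ_0)W^2+\frac\mu{4t}\cQ,\label{E}\\
B'&=2\|W_t\|_2^2+\frac12\cQ-2\cE+\int fW\label{B1}\\
&=\frac{11}4\|W_t\|_2^2+\frac34\|\nabla W\|_2^2+\frac18\cQ-\frac34\int Q_0W^2-\frac72\cE+\int fW.\label{B2}
\end{align}
By the inequalities of H\"older and Hardy,
\begin{equation}\label{hardy}
\|Q_W\|_\infty\lesssim\la^2A^{2-\ga_+}\|\nabla W\|_2^{\ga_+}.
\end{equation}

\medskip\noindent{\bf Step 1. The source term.}
Assume that $\|\nabla W\|_2\le\la^C$ up to time $\min(t,t_3)$. We claim that
\begin{equation}\label{f}
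\|f(t)\|_2\lesssim\begin{cases}
e^{-c\la},&\frac12\le t<t_2,\\
e^{-c\la}+\la^2(t-t_2)^\alpha A,&t_2\le t<t_3,\\
\la\cQ^{1/2}+\la^2A^2,&t\ge t_3 .
\end{cases}
\end{equation}

We have $Q\le2Q_W+C\la^2(1+\|w_1\|_\infty^2)$. By \eqref{r3}, \eqref{hardy} and continuity, it follows that $Q\le\la^C$ before $t_3$, and that $|w_1|\le e^{-c\la}$ throughout. Hence $|h|\le\theta^2/q$ for some $\theta=e^{-c\la}$, and $t^{-\mu}V_\ga*h^2=\Qi+O(e^{-c\la})$.

To estimate $V_\ga*(hW)$, use $|h|\le\theta$ where $q>\theta$, and the Schwarz inequality where $q\le\theta$. Since $V_\ga\in L^p_{\rm loc}$ for some $p>\frac32$,
\[
|V_\ga*(hW)|\lesssim\big(\theta+\|V_\ga(x-\cdot)\|_{L^{3/2}(0<q<\theta)}^{1/2}\big)\|W\|_6\le e^{-c\la}\qquad(t<t_3).
\]
Thus $Q=Q_W+\la^2\Qi+O(e^{-c\la})$ before $t_3$. By homogeneity $\Qi$ is also $C^\alpha$ in $t$, and the second line of \eqref{f} follows.

For the first line it remains to show that $|w|\le e^{-c\la}$ in $\Omega_0$ for $t<t_2$. Up to time $1-\delta$ this follows from \eqref{d} and \eqref{w}. The set $\Omega_0$ contains the backward cone, within $\Omega$, of each of its points, and $Q\lesssim\la^2$ on $[\frac12,t_2]$. Gronwall's inequality for $w=E(Qu^1)+E((mt^{-2}+Q)w)$ therefore loses only a factor $e^{C(1+C_*)\delta\la}$, which is harmless for small $\delta$.

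For $t\ge t_3$, the Schwarz inequality gives $|Q-Q_W|\lesssim\la^2+\la Q_W^{1/2}$. As $\|h\|_2\lesssim1$,
\[
\|f\|_2\lesssim\la^2A+\la\cQ^{1/2}+\|Q_Wh\|_2 .
\]
If $\ga\le0$, the last term is $O(\la^2A^2)$. If $\ga>0$, then $V_\ga$ is positive definite, and for $\psi\in L^2$
\[
\Big|\int Q_Wh\psi\Big|^2\lesssim\la^2\cQ\int(V_\ga*(h\psi))h\psi\le\la^2\cQ\int(V_\ga*h^2)\psi^2\lesssim\la^2\cQ\|\psi\|_2^2 .
\]
This proves \eqref{f}.

\medskip\noindent{\bf Step 2. A starting time.}
By Proposition \ref{lin}, \eqref{d} and \eqref{r2}, there are $\nu,C_1>0$, independent of $\delta$ and $C_*$, such that
\[
A(t_*)\ge e^{-C_1\delta\la},\qquad A(t)\le e^{-2\nu\la(1-t)}\quad(\tfrac12\le t\le1-\delta).
\]
Let $t_0$ maximize $A(t)e^{-\nu\la t}$ on $[\frac12,t_*]$. Comparing with $t_*$, we get
\begin{equation}\label{t0}
1-t_0\le C_1\delta/\nu,\qquad A(t_0)\ge e^{-2C_1\delta\la}.
\end{equation}
In particular $t_0>\frac12$, and so $y(t_0)\ge\nu\la$.

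For $t\le t_0$, the energy inequality for \eqref{W} gives
\[
\|W_t\|_2+\|\nabla W\|_2\le\la^C\sup_{s\le t}\|w(s)\|_\infty .
\]
Thus Step 1 applies up to $t_0$, and $\cE(\frac12)\le e^{-c\la}$. By \eqref{E} and the choice of $t_0$,
\begin{equation}\label{E0}
\cE(t_0)\le e^{-c\la}+C\la^2\int_{1/2}^{t_0}A^2dt\le C\la A(t_0)^2\le CB(t_0).
\end{equation}

\medskip\noindent{\bf Step 3. Persistence of the growth.}
Let $\vartheta(t)$ be a large constant $C_2$ for $t<t_2$, let it be $\la^{1-\alpha/2}$ for $t_2\le t<t_3$, and let it be $A^{1/2}$ for $t\ge t_3$. We claim that for $t\ge t_0$
\begin{equation}\label{boot}
y\ge\nu\la/2,\qquad\cE\le8\vartheta B,\qquad y\ge A^{3/5}\ \text{ if }t\ge t_3 .
\end{equation}
These hold strictly at $t_0$. We assume them up to some time and improve them.

Under \eqref{boot}, $\vartheta$ is non-decreasing and $\vartheta=o(y)$. Before $t_3$, the definition of $\cE$ and \eqref{hardy} give
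\[
\|W_t\|_2^2+\|\nabla W\|_2^2\le\la^C\big(1+\|W_t\|_2+\|\nabla W\|_2^{\ga_+}\big).
\]
Since $\ga<2$, the hypothesis of Step 1 holds. Then \eqref{hardy} gives $A(t_2)\ge\la^{-C}$, so $t-t_2\lesssim\la^{-1}\log\la$ for $t_2\le t<t_3$. Using $\cK\ge A^2y^2$ and \eqref{t0}, we see from \eqref{f} that $\|f\|_2\cK^{-1/2}$ is, in the three ranges respectively,
\[
o(1),\qquad O(\la^{1-\alpha}\log\la),\qquad O(\la^2A^{2/5}).
\]
The term with $\p_tQ_0$ in \eqref{E} is $O(\la^2A^2)=O(\cK)$. As $N\ge30$, we conclude for a suitable $C_2$, independent of $\delta$, that
\[
\|f\|_2\le\vartheta\cK^{1/2},\qquad\cE'\le\vartheta\cK .
\]

Both $\vartheta B$ and $|\int fW|$ are at most $\vartheta\cK/y=o(\cK)$. Hence \eqref{B1} gives $B'\ge\cK/4$. So $\cE-4\vartheta B$ is non-increasing, and by \eqref{E0} we get $\cE\le4\vartheta B$. This improves the second bound.

Put $\Xi=\cK/A^2-y^2\ge0$. Since $y'=B'/A^2-2y^2$, \eqref{B1} also gives
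\[
y'\ge\tfrac12\Xi-8\vartheta y-\vartheta(y+\Xi^{1/2})\ge-10\vartheta y .
\]
The integral of $\vartheta$ from $t_0$ to $\min(t,t_3)$ is at most $C(1+C_*)\delta+o(1)$. Therefore $y\ge\frac34\nu\la$ up to $t_3$.

Next, there is $N_0=N_0(\ga)\ge3$ such that
\[
\|\nabla W\|_2^2+\cQ\ge\la^4A^2\qquad\text{whenever }A\ge\la^{N_0}.
\]
Indeed, suppose $\|\nabla W\|_2\le\la^2A$. By Hardy's inequality, each ball of radius $\la^{-2}/4$ carries at most a quarter of $\int W^2$. Hence $\cQ\ge\la^{-C}A^4$, which suffices.

For $A\ge\la^{N_0}$, the negative terms in \eqref{B2} can therefore be absorbed, and $B'\ge\frac83\|W_t\|_2^2$. Thus
\begin{equation}\label{ric}
y'\ge\tfrac23y^2\qquad\text{whenever }A\ge\la^{N_0}.
\end{equation}
In this range $yA^{-2/3}$ is non-decreasing, so $y\ge\frac34\nu\la(A/\la^{N_0})^{2/3}$. With $N=10N_0$, this improves the first and third bounds of \eqref{boot} for $t\ge t_3$. So \eqref{boot} holds up to time $1+C_*\delta$.

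\medskip\noindent{\bf Step 4. Conclusion.}
By \eqref{t0} and \eqref{boot}, $A$ reaches $\la^{N_0}$ before time $1+5C_1\delta/\nu$. By \eqref{ric}, $y$ becomes infinite within a further time $3/(\nu\la)$. This is a contradiction for $C_*=6C_1/\nu$, and Theorem \ref{T2} is proved. \qed

\section{Proof of the result for strong damping}\label{S5}

We return to the variables of \eqref{eq} and prove Theorem \ref{T3}. Here $\beta=\mu/2\ge\frac32$. Put $g=-\ga\ge1$, and let $\ell_*=\ell$ if $\mu=3$ and $\ell_*=1$ otherwise.

\subsection{Lower estimates}

We have $t^{-\mu}V_\ga*Z_{\beta-2}^2\lesssim t^{g-\mu}\|Z_{\beta-2}\|_2^2\lesssim t^{g-3}\ell_*(t)$. Define $t_1$ by
\[
\e^2\int_1^{t_1}t^{g-2}\ell_*(t)\,dt=c_0
\]
with $c_0$ small. By part 2 of Lemma \ref{duh} and contraction, the solution exists on $[1,t_1]$ with $|u|\lesssim\e Z_{\beta-2}$. This gives the lower bounds, except when $\mu=3$ and $g>1$.

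In that case $t_1^{g-1}\asymp\e^{-2}/\log(1/\e)$. As before, put $u^1=\e u^0+\cS(1_{t<t_1}Qu)$ and $w=u-u^1$, so that $|u^1|\lesssim\e Z_{-1/2}$. Let $2\le\Theta\le\log t_1$ and $t_1\le t\le\Theta t_1$. As long as $\|w\|_2\le\e\sqrt{\log t_1}$, we have
\[
mt^{-2}+Q\lesssim t^{-2}(t/t_1)^{g-1},\qquad|E(1_{t>t_1}Qu^1)|\lesssim\Theta^C\e t_1^{-3/2}.
\]
Iterating as in \eqref{crude}, we get
\[
\|w\|_2\lesssim t^{3/2}\|w\|_\infty\lesssim\e\exp(C\Theta^{(g-1)/2}).
\]
The continuity argument closes for $\Theta^{(g-1)/2}=c\log\log t_1$, which is the remaining lower bound.

\subsection{Upper estimates}

The kernel \eqref{kernel} is positive, so $u\ge0$. The function $F(t)=t^{-\beta}\int u\,dx$ satisfies
\[
F''+\mu t^{-1}F'=t^{-\beta}\int Qu\,dx .
\]
It is increasing, and $F\gtrsim\e$ for $t\ge2$.

Let $q\ge16R$. By \eqref{leg} and the proof of Lemma \ref{duh}, for $s\le q/(8R)$ the kernel is at least $ct^{-1}q^{\beta-2}s^{1-\beta}$ on the support of $u(s)$, and on that of $v_1$ when $s=1$. By \eqref{mass}, $t^{-\beta}S(t,s)1\le s^{1-\beta}$ for all $t\ge s$. Comparing the Duhamel formulas for $u$ and $F$ gives
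\begin{equation}\label{pt}
u(x,t)\gtrsim t^{-1}q^{\beta-2}F\big(q/(8R)\big).
\end{equation}

Put $f(s)=F(e^s)$ and $s_0=\log(16R)$, and let $s\ge2s_0$. Write $\int Qu=t^{-\mu}\int u^2(V_\ga*u)$. We bound $V_\ga*u$ from below by using \eqref{pt} on $|x|\le t/2$, and $\int u^2$ by the Schwarz inequality. This gives
\begin{equation}\label{o1}
f''+(\mu-1)f'\gtrsim e^{(g-1)s}f(s-s_0)f(s)^2 .
\end{equation}
If $\mu=3$, inserting \eqref{pt} for $16R\le q\le t/2$ into $Q$ gives in addition
\begin{equation}\label{o2}
f''+2f'\gtrsim e^{(g-1)s}f(s)\int_1^{s-s_0}f(\sigma)^2d\sigma .
\end{equation}

Suppose that $f$ exists on $[S,S+l]$, where $S\ge2s_0$ and $l\ge1$. As in the test function method of \cite{Zh}, multiply \eqref{o1} by $\psi^4$, where $\psi$ is a bump function rescaled to this interval, and integrate by parts. With $I=\int f^2\psi^4$ we get
\[
e^{(g-1)S}f(S-s_0)\,I\lesssim l^{-1}\int f\psi^2\lesssim l^{-1/2}I^{1/2}.
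\]
Since $I\gtrsim f(S)^2l$, this yields
\begin{equation}\label{o3}
e^{(g-1)S}f(S-s_0)f(S)\,l\lesssim1 .
\end{equation}

\noindent{\bf Case 1.} $\mu>3$. Use $f\gtrsim\e$ in \eqref{o3}, with $l=1$ if $g>1$, and with $S=2s_0$ if $g=1$.

\smallskip\noindent{\bf Case 2.} $\mu=3$ and $g=1$. If $f(S)\ge K$, then \eqref{o2} gives $f''+2f'\gtrsim K^2$ for $s\ge S+s_0+1/K$. As $f'\ge0$, we get $f\ge2K$ by time $S+C(1+1/K)$. Summing over $K=2^jc\e$, we see that $f$ exceeds any given constant by a time $O(1/\e)$. Hence \eqref{o3} gives $\log T(\e)\lesssim1/\e$.

\smallskip\noindent{\bf Case 3.} $\mu=3$ and $g>1$. Suppose that $f$ exists up to $S+2$, and put $K^2=\e^2Se^{(g-1)S}$. By \eqref{o2}, $f''+2f'\gtrsim K^2f$ on $[S,S+1]$, so $f(S+1)\gtrsim\e e^{cK}$. Then \eqref{o3} on $[S+1,S+2]$ gives $K^2e^{cK}\lesssim S$, and hence $K\lesssim\log S$. This fails when $e^S$ is a large multiple of the expression in Theorem \ref{T3}. \qed

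\begin{thebibliography}{99}

\bibitem{GS} Y. Guo and W. A. Strauss, {\it Instability of periodic BGK equilibria}, Comm. Pure Appl. Math. {\bf 48} (1995), 861--894.

\bibitem{Hi} K. Hidano, {\it Small data scattering and blow-up for a wave equation with a cubic convolution}, Funkcial. Ekvac. {\bf 43} (2000), 559--588.

\bibitem{Ho} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{Ho2} L. H\"ormander, {\it Lectures on Nonlinear Hyperbolic Differential Equations}, Springer, 1997.

\bibitem{ITW0} M. Ikeda, T. Tanaka and K. Wakasa, {\it Small data blow-up for the wave equation with a time-dependent scale invariant damping and a cubic convolution for slowly decaying initial data}, arXiv:2001.07985.

\bibitem{ITW} M. Ikeda, T. Tanaka and K. Wakasa, {\it Critical exponent for the wave equation with a time-dependent scale invariant damping and a cubic convolution}, arXiv:2003.10329.

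\bibitem{Jo} F. John, {\it Blow-up of solutions of nonlinear wave equations in three space dimensions}, Manuscripta Math. {\bf 28} (1979), 235--268.

\bibitem{Ku} H. Kubo, {\it On point-wise decay estimates for the wave equation and their applications}, Dispersive Nonlinear Problems in Mathematical Physics, Quad. Mat. {\bf 15} (2004), 123--148.

\bibitem{Le} H. A. Levine, {\it Instability and nonexistence of global solutions to nonlinear wave equations of the form $Pu_{tt}=-Au+\mathcal F(u)$}, Trans. Amer. Math. Soc. {\bf 192} (1974), 1--21.

\bibitem{MS} G. P. Menzala and W. A. Strauss, {\it On a wave equation with a cubic convolution}, J. Differential Equations {\bf 43} (1982), 93--105.

\bibitem{Pa} A. Palmieri, {\it Integral representation formulae for the solution of a wave equation with time-dependent damping and mass in the scale-invariant case}, arXiv:1905.02408.

\bibitem{TW} T. Tanaka and K. Wakasa, {\it On the critical decay for the wave equation with a cubic convolution in 3D}, arXiv:2009.14704.

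\bibitem{Ts} K. Tsutaya, {\it Global existence and blow up for a wave equation with a potential and a cubic convolution}, Nonlinear Analysis and Applications: to V. Lakshmikantham on his 80th Birthday, Kluwer, 2003, 913--937.

\bibitem{Zh} Q. S. Zhang, {\it A blow-up result for a nonlinear wave equation with damping: the critical case}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 333} (2001), 109--114.

\end{thebibliography}
\end{document}
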